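\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\obj}{\mathtt{o}}
\newcommand{\Bool}{\mathtt{B}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\order}{\mathit{order}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\ty}{\mathit{ty}}
\newcommand{\val}{\mathit{val}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\Equiv}{\textsc{Equiv}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\Share}{\mathit{Let}}
\newcommand{\force}{\mathsf{force}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\each}{\mathsf{each}}
\newcommand{\Case}{\mathit{Case}}
\newcommand{\flip}{\mathit{flip}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Complexity of Observational Equivalence and Atomic Matching
in the Simply Typed $\lambda$-Calculus}
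\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Observational Equivalence and Atomic Matching}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Observational equivalence is the equality of the minimal model of the simply
typed $\lambda$-calculus, and atomic matching is higher-order matching with
ground constants as right-hand sides. Padovani showed in 1995 that both
problems are decidable, but their complexity has remained unknown.
In this paper, we determine it for inputs in normal form. For every $k\geq 2$,
atomic matching with unknowns of order $k$ is $(k-2)$-NEXPTIME-complete, and
observational equivalence at order $k+1$ is co-$(k-2)$-NEXPTIME-complete.
Without a bound on the order, both problems are \Tower-complete, even though
the input contains no redex. Our algorithm guesses only the part of a solution
that the equations can inspect. Our lower bound rests on the fact that a small
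normal form can compel an arbitrary context to enumerate all the Boolean
functionals of a given type.
\end{abstract}

\section{Introduction}

Two closed terms of the simply typed $\lambda$-calculus are
\emph{observationally equivalent} if they return the same ground constant on
every tuple of closed arguments. The quotient by this relation is known as the
\emph{minimal model}. On terms without constants, the relation is the largest
consistent equational theory of the calculus with one base
type~\cite{BDS,Statman82}. A closely related problem is \emph{atomic
matching}, which asks whether the unknowns in a system of equations
$N_1\doteq c_1,\ldots,N_p\doteq c_p$ can be instantiated so that each $N_i$
reduces to the ground constant $c_i$. Padovani~\cite{Padovani} proved that
both problems are decidable. They lie close to the border of decidability:
observational equivalence becomes undecidable once the base type is equipped
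with the conditional of finitary PCF~\cite{Loader01}.

The known algorithms enumerate the minimal model, which is of non-elementary
size. To our knowledge, it has been open how much of this cost is necessary.
Statman's lower bound~\cite{Statman79} and its
refinements~\cite{Nguyen,Terui} do not answer the question, because they
measure the cost of eliminating redexes from the input. They say nothing
about normal forms, which are the usual inputs of a matching problem, and for
which $\beta\eta$-equality is trivial. At fixed orders, higher-order matching
is known to be NP-complete for unknowns of order~$2$~\cite{ComonJurski} and
NEXPTIME-hard for order~$3$~\cite{Wierzbicki}.\footnote{We give the base type
order $0$. The literature on matching gives it order $1$, and so calls these
problems third- and fourth-order matching.} We know of no tight bound for the
atomic case beyond order~$3$.

In the present paper, we give tight bounds at every order $k\geq 2$. Atomic
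matching with unknowns of order $k$ is complete for nondeterministic
$(k-2)$-fold exponential time, and observational equivalence of normal forms
of order $k+1$ is complete for the complementary class. Thus every additional
order costs one exponential. In comparison, evaluating a Boolean term that
does contain redexes costs one exponential for every \emph{two}
orders~\cite{Terui}.

The upper bound views closed terms as strategies, and constructs the strategy
of each unknown on demand. This saves one exponential over guessing an entire
element of the model. The main difficulty lies in the lower bound. A normal
form cannot compute by itself, so all the work has to be done by the values of
the unknowns, and these need not behave as intended. We show how a normal form
can make an unknown behave as a fixed list, and then verify that the list is
exhaustive.

The paper is organized as follows. Section~\ref{sec:prelim} defines the
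problems and reviews the description of terms by strategies.
Section~\ref{sec:algo} presents the algorithm. Section~\ref{sec:red} gives the
reduction for the lower bound, and Section~\ref{sec:correct} proves it
correct. Section~\ref{sec:related} compares our results with earlier ones, and
Section~\ref{sec:concl} concludes. The proofs for Section~\ref{sec:prelim} are
given in the appendix.

\section{Preliminaries}
\label{sec:prelim}

In this section, we define the two problems and state the main theorem. We
then recall a finite description of the minimal model.

\subsection{Observational Equivalence and Atomic Matching}

\emph{Types} are given by $A::=\obj\mid A_1\to A_2$, so that each type has the
form $A_1\to\cdots\to A_m\to\obj$. We set $\order(\obj)=0$ and
$\order(A_1\to A_2)=\max(\order(A_1)+1,\order(A_2))$. \emph{Terms} are simply
typed $\lambda$-terms over an infinite set of \emph{constants}
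$a,b,c,\ldots$, all of type $\obj$. We write $M=N$ for $\beta\eta$-equality,
and $N[U]$ for the substitution of $U$ for a variable that is clear from the
context. A term is \emph{normal} if it is in $\eta$-long $\beta$-normal form;
we omit $\eta$-expansions when writing terms. The normal form of a closed term
$U$ is either $\lambda y_1\cdots y_m.\,c$ or
$\lambda y_1\cdots y_m.\,y_i\,\vec V$, and we call $c$ or $y_i$ the
\emph{head} of $U$. In particular, a closed term of type $\obj$ equals exactly
one constant.

Closed terms $U,U'$ of type $A_1\to\cdots\to A_m\to\obj$ are
\emph{observationally equivalent}, written $U\approx U'$, if
$U\,\vec V=U'\,\vec V$ for all closed $V_1:A_1,\ldots,V_m:A_m$. The next lemma
is standard~\cite{Milner}, and we often use it without mention.

\begin{lemma}[Context Lemma]\label{lem:context}
If $U\approx U'$, and $N$ is a term of type $\obj$ whose only free variable has
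the type of $U$, then $N[U]=N[U']$.
\end{lemma}

\begin{definition}[The Problems]
An instance of $\Equiv_k$ is a pair of closed normal terms of the same type, of
order at most $k$. The question is whether they are observationally
equivalent.

An instance of $\Match_k$ is a finite set of equations $N_i\doteq c_i$, where
$c_i$ is a constant and $N_i$ is a normal term of type $\obj$ whose free
variables, called \emph{unknowns}, have order at most $k$. A \emph{valuation}
assigns closed terms to the unknowns. The question is whether some valuation
makes $N_i=c_i$ hold for all $i$.
\end{definition}

The types of all variables are written out in the input. Let $\exp_0(n)=n$ and
$\exp_{j+1}(n)=2^{\exp_j(n)}$. We write $j$-NEXPTIME for nondeterministic time
$\exp_j(\poly(n))$; thus $0$-NEXPTIME is NP. For the class \Tower,
see~\cite{Schmitz}.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $k\geq 2$, $\Match_k$ is $(k-2)$-NEXPTIME-complete and
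$\Equiv_{k+1}$ is co-$(k-2)$-NEXPTIME-complete, under polynomial-time many-one
reductions. Without a bound on the order, both problems are \Tower-complete
under elementary reductions. The lower bounds hold already for systems of two
equations, and for pairs of terms without constants, respectively.
\end{theorem}

\subsection{Strategy-Based Characterization of the Minimal Model}

We now describe closed terms as sequential algorithms in the sense of Berry
and Curien~\cite{BerryCurien}. The description is essentially
known~\cite{CCF,Laird}. We give a presentation from which the size bounds can
be read off.

\begin{definition}[Cells]
By induction on a type $A=A_1\to\cdots\to A_m\to\obj$, we define a tree of
\emph{cells}. Each cell $\alpha$ has a set $\Ch(\alpha)$ of \emph{choices}, and
each choice $\gamma$ leads to a set $\Next(\alpha,\gamma)$ of children of
$\alpha$. The choices are \emph{argument cells}, that is, elements of the
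disjoint union of the sets of cells of $A_1,\ldots,A_m$.
\begin{itemize}
\item The empty sequence is the \emph{root} cell. Its choices are the roots of
$A_1,\ldots,A_m$.
\item If $\alpha$ is a cell, $\gamma\in\Ch(\alpha)$ and $\chi\in\Ch(\gamma)$,
then the sequence $\alpha\gamma\chi$ is a cell, and
\[
\Ch(\alpha\gamma\chi)=(\Ch(\alpha)\setminus\{\gamma\})\cup\Next(\gamma,\chi).
\]
\end{itemize}
We put $\Next(\alpha,\gamma)=\{\alpha\gamma\chi\mid\chi\in\Ch(\gamma)\}$.
\end{definition}

Intuitively, a cell $\gamma_1\chi_1\cdots\gamma_t\chi_t$ records that a function
has inspected the argument cells $\gamma_1,\ldots,\gamma_t$, and has found the
choices $\chi_1,\ldots,\chi_t$ there. Each step replaces an argument cell by
some of its children. Hence $\gamma_1,\ldots,\gamma_t$ are distinct, and every
type has finitely many cells.

\begin{definition}[Strategies]
A \emph{strategy at} a cell $\alpha$ is either a constant, or a pair
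$(\gamma,(\sigma_\delta)_{\delta\in\Next(\alpha,\gamma)})$, where
$\gamma\in\Ch(\alpha)$ and each $\sigma_\delta$ is a strategy at $\delta$. An
\emph{input} for $\alpha$ is a family $\tau$ consisting of a strategy
$\tau_\gamma$ at each $\gamma\in\Ch(\alpha)$. The \emph{result}
$\sigma\bullet\tau$ is the constant defined by $c\bullet\tau=c$ and, for
$\sigma=(\gamma,(\sigma_\delta)_\delta)$, by
\[
\sigma\bullet\tau=
\begin{cases}
c & \text{if }\tau_\gamma=c,\\
\sigma_{\alpha\gamma\chi}\bullet\bigl((\tau_{\gamma'})_{\gamma'\neq\gamma}
\cup\tau'\bigr) & \text{if }\tau_\gamma=(\chi,\tau').
\end{cases}
\]
A \emph{strategy of type} $A$ is a strategy at the root of $A$.
\end{definition}

We also view a strategy as a table, which assigns a choice or a constant to
every cell that it reaches. The computation of $\sigma\bullet\tau$ consults
this table along a single branch, whose length is at most the number of
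argument cells.

\begin{theorem}\label{thm:strategies}
There is a map $U\mapsto\sem U$ from closed terms of type $A$ to strategies of
type $A$ with the following properties.
\begin{enumerate}
\item $U\,V_1\cdots V_m=\sem U\bullet(\sem{V_1},\ldots,\sem{V_m})$ for all closed
$V_1,\ldots,V_m$.
\item Every constant in $\sem U$ occurs in $U$.
\item For every strategy $\sigma$, there is a closed term $\widehat\sigma$, with
the same constants as $\sigma$, such that $\sem{\widehat\sigma}=\sigma$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:small}
The type $\Bool=\obj\to\obj\to\obj$ has one cell, with two choices. Its closed
terms are $\true=\lambda tf.\,t$, $\false=\lambda tf.\,f$, and the terms
$\lambda tf.\,c$. We call the first two \emph{Booleans}.

The type $\obj\to(\obj\to\obj)\to\obj$ has two cells. Its strategies are those
of the terms
\[
\lambda uh.\,c,\qquad \lambda uh.\,u,\qquad \lambda uh.\,h\,c,\qquad
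\lambda uh.\,h\,u,
\]
so every closed term of this type is equivalent to one of these. For instance,
$\lambda uh.\,h\,(h\,u)\approx\lambda uh.\,h\,u$. \qed
\end{example}

\section{An Optimal Algorithm for Atomic Matching}
\label{sec:algo}

In this section, we prove the upper bounds of Theorem~\ref{thm:main}.

\subsection{The Idea of the Algorithm}

Fix an instance of size $n$ whose unknowns have order at most $k$. Let $C$
consist of its constants and two further constants $a$ and $b$. Replacing all
constants outside $C$ by $a$ turns a solution into a solution, so we consider
only valuations and strategies over $C$.

\begin{lemma}\label{lem:count}
Fix $j\geq 1$. A type of size at most $n$ and order at most $j$ has at most
$\exp_{j-1}(\poly(n))$ cells and at most $\exp_j(\poly(n))$ strategies.
\end{lemma}

\begin{proof}
Define $p_0=0$, $q_0=1$, $p_j=n\,q_{j-1}$ and $q_j=(1+p_jp_{j-1})^{p_j}$. By
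induction on $j$, such a type has at most $p_j$ argument cells and at most
$q_j$ cells. Indeed, a cell is a sequence of at most $p_j$ pairs, each made of
an argument cell and one of its at most $p_{j-1}$ choices. There are at most
$(p_j+|C|+1)^{q_j}$ strategies. Since $q_1=1$, the bounds follow. \qed
\end{proof}

Guessing a whole strategy for each unknown would thus take time
$\exp_{k-1}(\poly(n))$. However, the equations are normal and the constants
are ground. Hence every argument occurring in the equations has order at most
$k-1$, and every bound variable has order at most $k-2$. For $k\geq 3$, the
bound variables take only $\exp_{k-2}(\poly(n))$ combinations of values, and
so only that many branches of each unknown strategy are ever consulted. We
guess just those branches.

To pass an abstraction to an unknown, we need to recover its strategy from its
results.

\begin{lemma}\label{lem:readback}
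A strategy $\sigma$ of type $A$ can be computed from an oracle for
$\tau\mapsto\sigma\bullet\tau$, in time polynomial in $|C|$ and in the numbers
of cells and argument cells of $A$.
\end{lemma}

\begin{proof}
We proceed from the root. Suppose that $\sigma$ reaches the cell
$\alpha=\gamma_1\chi_1\cdots\gamma_t\chi_t$. For $f:\Ch(\alpha)\to\{a,b\}$, let
$\tau_f$ be the input that has the choice $\chi_i$ at each $\gamma_i$, and the
constant $f(\gamma)$ at each $\gamma\in\Ch(\alpha)$. If $\sigma$ has a constant
$c$ at $\alpha$, then $\sigma\bullet\tau_f=c$. If it has a choice $\gamma$, then
$\sigma\bullet\tau_f=f(\gamma)$. The two constant functions $f$ tell these cases
apart. In the second case, the functions that take the value $a$ exactly once
identify $\gamma$. \qed
\end{proof}

\subsection{The Algorithm}

An \emph{environment} for an occurrence of a subterm assigns strategies to the
bound variables in whose scope it lies. Algorithm~\ref{alg:main} computes a
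constant $\val(N,\rho)$ for every subterm occurrence $N$ of type $\obj$ and
every environment $\rho$ for it.

\begin{algorithm}[t]
\caption{Nondeterministic algorithm for atomic matching}
\label{alg:main}
\begin{algorithmic}
\State $T_X:=$ the empty table, for each unknown $X$
\ForAll{occurrences $N=h\,V_1\cdots V_m$ of type $\obj$, innermost first}
  \ForAll{environments $\rho$ for $N$}
    \ForAll{$i\leq m$, where $V_i=\lambda\vec z.\,N'$}
      \State $\tau_i:=$ the strategy recovered from
             $\pi\mapsto\val(N',\rho[\vec z\mapsto\pi])$ by
             Lemma~\ref{lem:readback}
    \EndFor
    \State \textbf{if} $h$ is a constant \textbf{then} $\val(N,\rho):=h$
    \State \textbf{if} $h$ is a bound variable \textbf{then}
           $\val(N,\rho):=\rho(h)\bullet\tau$
    \State \textbf{if} $h$ is an unknown \textbf{then}
           $\val(N,\rho):=T_h\bullet\tau$, where each missing entry
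    \State \qquad of $T_h$ is guessed and stored when it is first consulted
  \EndFor
\EndFor
\State \Return whether $\val(N_i,\emptyset)=c_i$ for every equation
       $N_i\doteq c_i$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Upper Bounds]\label{thm:upper}
For $k\geq 2$, both $\Match_k$ and the complement of $\Equiv_{k+1}$ are in
$(k-2)$-NEXPTIME. Without a bound on the order, both are in \Tower.
\end{theorem}

\begin{proof}
An entry of $T_X$ is made only at a cell to which earlier entries lead. So at
any moment, $T_X$ can be extended to a strategy by filling the missing entries
with constants. Take any valuation in which the strategy of each $X$ extends
$T_X$; one exists by Theorem~\ref{thm:strategies}(3). By induction on $N$ and
Theorem~\ref{thm:strategies}(1), each value $\val(N,\rho)$ computed so far is
the normal form of $N$ under this valuation, with $\widehat{\rho(z)}$
substituted for each bound variable $z$. Likewise, each $\tau_i$ is the
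strategy of the corresponding instance of $V_i$. Hence an accepting run yields
a solution. Conversely, if a solution exists, then the run that copies its
guesses from the strategies of that solution accepts.

Let $k\geq 3$. By Lemma~\ref{lem:count}, the number of environments is at most
$\exp_{k-2}(\poly(n))$, and so is the number of cells of each argument type.
The latter bounds the size of each $\tau_i$ and, up to a factor $n$, the length
of each consulted branch of $T_X$. Thus the algorithm runs in time
$\exp_{k-2}(\poly(n))$.

For $k=2$, all bound variables have type $\obj$. We then replace them by
distinct fresh constants, and evaluate each occurrence only once. The strategy
of $\lambda z_1\cdots z_l.\,N'$ is the $i$-th choice if $N'$ evaluates to $z_i$,
and is the value of $N'$ otherwise. This takes polynomial time.

Two terms $\lambda\vec X.\,M$ and $\lambda\vec X.\,N$, with $M$ and $N$ of type
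$\obj$, are inequivalent if and only if $\{M\doteq c,\,N\doteq c'\}$ is solvable
for some constants $c\neq c'$. By renaming, it suffices to try the constants of
the input and two others. If the terms have order at most $k+1$, the unknowns
$\vec X$ have order at most $k$.

Finally, $k\leq n$ always holds. So the recurrences of Lemma~\ref{lem:count}
bound the running time by $\exp_{O(n)}(n)$, even after determinization. \qed
\end{proof}

\section{A Reduction for the Lower Bound}
\label{sec:red}

Let $K=k-2$ and $n\geq 1$. We put $S_1=\{0,1\}^n$ and
$S_{j+1}=\{0,1\}^{S_j}$, so that $|S_j|=\exp_j(n)$. Let $\psi$ be a first-order
sentence with equality over relation symbols $R_1,\ldots,R_p$. We construct an
instance that is solvable if and only if $\psi$ has a model with universe
$S_K$. For $K=0$, we take $\psi$ to be a propositional formula over
$R_1,\ldots,R_p$, and a model to be a satisfying assignment.

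\subsection{The Idea of the Reduction}

We represent elements of $S_j$ at the type $D_j$, where $D_1$ is a tuple of $n$
copies of $\Bool$, and $D_{j+1}=D_j\to\Bool$. Arrows from tuples are curried.
The order of $D_j$ is $j$. A \emph{variable of level $j$} is a variable of type
$D_j$; at level $1$ it is a tuple $x=(x_1,\ldots,x_n)$.

Given a Church list of all the elements of $S_j$, one can evaluate a quantifier
over $S_j$ by iterating over the list~\cite{Mairson,Statman79}. We cannot
afford to write these lists down, and we have no redexes with which to build
them. Instead, we leave them as unknowns
\[
L_j:(D_j\to\obj\to\obj)\to\obj\to\obj,
\]
and use the resulting quantifiers to assert that the lists are exhaustive. It
suffices to assert that a list is nonempty and closed under changing an element
at one point.

The obstacle is that a closed term of this type need not be a list. Its
``elements'' may call the loop body again, or jump to a continuation, and it
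may thereby behave differently for different loop bodies.

\begin{example}\label{ex:cheat}
Let $n=1$ and $L_1=\lambda Fu.\,F\,(\lambda tf.\,u)\,(F\,\true\,u)$. A loop body
that ignores its element sees a nonempty list. A body that inspects its element
is abandoned, and the loop returns $u$ as if it had finished. Under the naive
translation of quantifiers, both $\exists x.\,\top$ and
$\forall x.\,x_1\wedge\neg x_1$ would therefore evaluate to true. \qed
\end{example}

We remove this freedom by making all loop bodies look alike. Every body first
reads its element completely, in an order that does not depend on the body.
Afterwards it uses only a copy whose behaviour is determined by the values that
were read. Reading an element of level $j+1$ is itself a loop over $S_j$, so the
lists are verified one level after another.

\subsection{The Reduction}

The unknowns are $L_1,\ldots,L_K$, an unknown
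$R_i:D_K\to\cdots\to D_K\to\Bool$ for each relation symbol, and
$\Share:\obj\to(\obj\to\obj)\to\obj$. The last one serves to share
continuations. All of them have order at most $K+2=k$.

We define the following terms, where $x$ and $g$ are variables of levels $j$ and
$j+1$, and $N,N'$ have type $\obj$:
\begin{align*}
\force_1(x,N)&=F_1,\ \text{ where }F_{n+1}=N\text{ and }
   F_i=\Share\;F_{i+1}\;(\lambda u.\,x_i\,u\,u),\\
\cp_1(x)&=x,\\
\each_j(xz.\,N,\;N')&=L_j\;(\lambda xz.\,\force_j(x,N))\;N',\\
\force_{j+1}(g,N)&=\each_j(xz.\,g\;\cp_j(x)\;z\;z,\;N),\\
\cp_{j+1}(g)&=\lambda xtf.\,\force_j(x,\;g\;\cp_j(x)\;t\;f).
\end{align*}
In $\each_j$, the variables $x$ and $z$ are bound in $N$. All other bound
variables are fresh.

We consider formulas with variables of levels $1,\ldots,K$. They are built with
$\neg$, $\wedge$ and $\forall$ from the atoms $\top$, $x_i$ (for $x$ of level
$1$), $g(x)$, and $R_i(x^1,\ldots,x^r)$ (for $x^1,\ldots,x^r$ of level $K$). The
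other connectives and $\exists$ are abbreviations. So is equality: $x=y$ stands
for $\bigwedge_i(x_i\leftrightarrow y_i)$ at level $1$, and for
$\forall w.\,x(w)\leftrightarrow y(w)$ at higher levels. A formula $\varphi$ is
translated to a term $\tr\varphi(t,f)$ of type $\obj$, with variables
$t,f:\obj$, as follows:
\begin{align*}
\tr{\top}(t,f)&=t,\\
\tr{x_i}(t,f)&=x_i\;t\;f,\\
\tr{g(x)}(t,f)&=g\;\cp_j(x)\;t\;f,\\
\tr{R_i(x^1,\ldots,x^r)}(t,f)&=R_i\;\cp_K(x^1)\cdots\cp_K(x^r)\;t\;f,\\
\tr{\neg\varphi}(t,f)&=\tr\varphi(f,t),\\
\tr{\varphi\wedge\varphi'}(t,f)&=
   \Share\;\tr{\varphi'}(t,f)\;(\lambda u.\,\tr\varphi(u,f)),\\
\tr{\forall x.\,\varphi}(t,f)&=\each_j(xz.\,\tr\varphi(z,f),\;t).
\end{align*}
Here $j$ is the level of $x$.

The following sentences express closure under a change at one point:
\begin{align*}
\flip_1&=\bigwedge_{i\leq n}\forall x.\,\exists y.\,
  \Bigl((x_i\leftrightarrow\neg y_i)\wedge
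  \bigwedge_{l\neq i}(x_l\leftrightarrow y_l)\Bigr),\\
\flip_{j+1}&=\forall g.\,\forall x.\,\exists g'.\,\forall y.\,
  \bigl((g(y)\leftrightarrow g'(y))\leftrightarrow\neg(x=y)\bigr).
\end{align*}
Let $\theta_j=(\forall x.\,\top)\wedge(\exists x.\,\top)\wedge\flip_j$, with $x$
of level $j$. We regard $\psi$ as a formula with variables of level $K$, written
without $\leftrightarrow$ except inside equalities. The output of the reduction
is
\[
\Phi(t,f)=\Share\;\Bigl(\Share\;f\;\bigl(\lambda u.\,
 \tr{\theta_1\wedge\cdots\wedge\theta_K\wedge\psi}(t,f)\bigr)\Bigr)\;
 (\lambda u.\,u).
\]
Only variables are ever applied, so $\Phi$ is $\beta$-normal. It contains no
constants. Each macro contains its arguments $N,N'$ once, and a bounded number
of macros of the next lower level. Hence the $\eta$-long form of $\Phi$ can be
computed in time $2^{O(K)}\cdot\poly(n,|\psi|)$.

Under a valuation, a term $\Psi(t,f)$ of type $\obj$, with no free variables
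other than $t$, $f$ and the unknowns, normalizes to $t$, to $f$, or to a
constant. We say that the valuation \emph{passes} $\Psi$ if the normal form is
$t$. This can be tested by substituting distinct fresh constants for $t$ and
$f$.

\begin{theorem}[Correctness]\label{thm:correct}
Some valuation passes $\Phi$ if and only if $\psi$ has a model with universe
$S_K$.
\end{theorem}

\section{Correctness of the Reduction}
\label{sec:correct}

We first analyse the macros under an arbitrary valuation. We then prove the two
directions of Theorem~\ref{thm:correct} separately (Theorems~\ref{thm:sound}
and~\ref{thm:complete}), and derive the main theorem.

\subsection{Behaviour of the Macros}

Fix a valuation, and identify each unknown with its value. We identify $1$ and
$0$ with $\true$ and $\false$. Call the valuation \emph{$1$-good} if
$\Share\approx\lambda uh.\,h\,u$. For $1\leq j\leq K$, we define what it means
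to be $(j+1)$-good simultaneously with the next two lemmas.

\begin{lemma}[Reading]\label{lem:read}
Suppose that the valuation is $j$-good, where $1\leq j\leq K$. There are closed
terms $\Case_j:D_j\to\obj^{S_j}\to\obj$ and $\overline d:D_j$ for $d\in S_j$,
without constants and depending only on $L_1,\ldots,L_{j-1}$, such that every
closed $V:D_j$ satisfies one of the following.
\begin{enumerate}
\item $V$ \emph{aborts} with a constant $c$. That is, $\force_j(V,N)=c$ and
$\Case_j\,V\,(N_d)_d=c$ for all closed $N$ and $(N_d)_d$.
\item $V$ \emph{denotes} an element $d\in S_j$. That is, $\force_j(V,N)=N$ and
$\Case_j\,V\,(N_e)_e=N_d$ for all closed $N$ and $(N_e)_e$, and
$\cp_j(V)\approx\overline d$.
\end{enumerate}
The term $\overline d$ denotes $d$. If $V$ denotes $d$, then $V_i=d_i$ for all
$i$ in the case $j=1$, and $V\,\overline e=d(e)$ for all $e\in S_{j-1}$ in the
case $j>1$.
\end{lemma}

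Given $\Case_j$, take fresh variables $u:\obj$ and $b_d:\obj\to\obj$ for
$d\in S_j$. The term
\[
L_j\;\bigl(\lambda xz.\,\Case_j\;x\;(b_d\,z)_{d\in S_j}\bigr)\;u
\]
has type $\obj$, and has no other free variables. Whatever $L_j$ is, its normal
form must therefore be
\[
b_{d_1}(b_{d_2}(\cdots(b_{d_m}\,h)\cdots)),
\]
where $m\geq 0$ and $h$ is $u$ or a constant. We call $(d_1,\ldots,d_m;h)$ the
\emph{trace} of $L_j$. The trace \emph{returns} if $h$ is $u$. A $j$-good
valuation is \emph{$(j+1)$-good} if the trace of $L_j$ returns and contains
every element of $S_j$. For instance, the trace of the term in
Example~\ref{ex:cheat} returns and is empty.

The next lemma is the key to the proof. It says that every loop runs through the
same sequence.

\begin{lemma}[Looping]\label{lem:loop}
Suppose that the valuation is $j$-good, and that $L_j$ has the trace
$(d_1,\ldots,d_m;h)$. Let $N$ have no free variables other than $x$ and $z$. Let
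$B_d:\obj\to\obj$, for $d\in S_j$, be closed terms such that
$N[V/x,c/z]=B_d\,c$ whenever $V$ denotes $d$ and $c$ is a constant. Then, for
every closed $N'$,
\[
\each_j(xz.\,N,\;N')=B_{d_1}(\cdots(B_{d_m}\,(h[N'/u]))\cdots).
\]
\end{lemma}

\begin{proof}[of Lemmas~\ref{lem:read} and~\ref{lem:loop}]
We use induction on $j$.

\emph{Lemma~\ref{lem:read} for $j=1$.} Let $\Case_1$ be the complete binary
decision tree that tests $x_1,\ldots,x_n$ in this order, and let $\overline d$ be
the tuple of Booleans $d$. If all components of $V$ are Booleans, then (2)
holds. Otherwise, the first component that is not a Boolean is
$\lambda tf.\,c$ for some $c$, and (1) holds.

\emph{From Lemma~\ref{lem:read} to Lemma~\ref{lem:loop}, for the same $j$.} We
claim that
\[
\lambda xz.\,\force_j(x,N)\;\approx\;\lambda xz.\,\Case_j\;x\;(B_d\,z)_d .
\]
Apply both sides to a closed $V$ and a constant $c$. If $V$ aborts, both sides
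give the constant with which it aborts. If $V$ denotes $d$, both give $B_d\,c$.
By Lemma~\ref{lem:context}, we may thus replace the argument of $L_j$ by the
right-hand side. It remains to substitute $B_d$ for $b_d$, and $N'$ for $u$, in
the normal form that defines the trace.

\emph{Lemma~\ref{lem:read} for $j+1$.} The trace $(d_1,\ldots,d_m;u)$ of $L_j$
contains every element of $S_j$. Let $\Case_{j+1}\,g\,(z_e)_{e\in S_{j+1}}$ be
the complete binary decision tree that tests
$g\,\overline{d_1},\ldots,g\,\overline{d_m}$ in this order. A branch that gives
the same answer to repeated tests determines some $e\in S_{j+1}$, and ends in
$z_e$. The other branches end in an arbitrary $z_e$. Put
\[
\overline e=\lambda xtf.\,\Case_j\;x\;(e(d)\,t\,f)_{d\in S_j}.
\]
Let $V:D_{j+1}$ be closed. If $W$ denotes $d$, then
$\cp_j(W)\approx\overline d$. So Lemma~\ref{lem:loop} applies to
$\force_{j+1}(V,N)$, with $B_d=\lambda z.\,V\,\overline d\,z\,z$. The term $B_d$
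is the identity if $V\,\overline d$ is a Boolean, and is $\lambda z.\,c$ if
$V\,\overline d=\lambda tf.\,c$.

Suppose that some $V\,\overline{d_i}$ is not a Boolean, and that the first such
term is $\lambda tf.\,c$. Then both $\force_{j+1}$ and $\Case_{j+1}$ give $c$, so
(1) holds. Otherwise, define $e\in S_{j+1}$ by $e(d)=V\,\overline d$. Then
$\force_{j+1}(V,N)=N$, and $\Case_{j+1}$ selects the component $e$. Moreover,
$\cp_{j+1}(V)\approx\overline e$: on an argument that aborts with $c$, both terms
give $\lambda tf.\,c$, and on an argument that denotes $d$, both give $e(d)$. So
(2) holds. Finally, $\overline e\;\overline d=e(d)$ for every $d$, and hence
$\overline e$ denotes $e$. \qed
\end{proof}

We next show that the translation of formulas is faithful. Let
$0\leq j\leq K$. Suppose that the valuation is $1$-good and, if $j\geq 1$, that
it is $j$-good and the trace of $L_j$ returns. Consider formulas whose variables
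have level at most $j$, and which contain relation symbols only if $j=K$. We
interpret them in the following structure $\mathcal S_j$. Quantifiers of a level
$i<j$ range over $S_i$. Quantifiers of level $j$ range over the elements of the
trace of $L_j$. The atom $R_i(d^1,\ldots,d^r)$ holds if
$R_i\,\overline{d^1}\cdots\overline{d^r}=\true$. We call $R_i$ \emph{total} if
all the terms $R_i\,\overline{d^1}\cdots\overline{d^r}$ are Booleans.

\begin{lemma}\label{lem:formula}
Let $\varphi$ be such a formula, and assign an element of $S_i$ to each of its
free variables of level $i$. There is a closed term $v:\Bool$ with the following
properties.
\begin{enumerate}
\item If the free variables of $\varphi$ are replaced by any closed terms
denoting the assigned elements, then $\tr\varphi(t,f)=v\,t\,f$ for all constants
$t$ and $f$.
\item If $v$ is a Boolean, then it is the truth value of $\varphi$ in
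$\mathcal S_j$.
\item If every $R_i$ occurring in $\varphi$ is total, then $v$ is a Boolean.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\varphi$. For atoms, the claim follows from
Lemma~\ref{lem:read}. Negation exchanges the two Booleans, and leaves
$\lambda tf.\,c$ unchanged. Since the valuation is $1$-good, we have
\begin{equation}\label{eq:and}
\tr{\varphi\wedge\varphi'}(t,f)=\tr\varphi\bigl(\tr{\varphi'}(t,f),\,f\bigr).
\end{equation}
So the value of a conjunction is that of $\varphi'$ if the value of $\varphi$ is
$\true$, and is that of $\varphi$ otherwise.

For $\forall x.\,\varphi$, let $v_d$ be the value of $\varphi$ when $d$ is
assigned to $x$. Apply Lemma~\ref{lem:loop} with $B_d=\lambda z.\,v_d\,z\,f$. The
trace at the level of $x$ returns. Hence the value of $\forall x.\,\varphi$ is
the first of $v_{d_1},\ldots,v_{d_m}$ that differs from $\true$, or $\true$ if
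there is none. In each case, (2) and (3) follow from the induction hypothesis.
\qed
\end{proof}

\subsection{Soundness of the Reduction}

\begin{theorem}[Soundness]\label{thm:sound}
If a valuation passes $\Phi$, then $\psi$ has a model with universe $S_K$.
\end{theorem}

\begin{proof}
By Example~\ref{ex:small}, there are four possibilities for $\Share$. If it is
equivalent to $\lambda uh.\,c$ or to $\lambda uh.\,h\,c$, then $\Phi$ evaluates to
$c$. If it is equivalent to $\lambda uh.\,u$, then $\Phi$ evaluates to $f$. Hence
the valuation is $1$-good, and it passes
$\tr{\theta_1\wedge\cdots\wedge\theta_K\wedge\psi}$. By~\eqref{eq:and}, it passes
the translation of each conjunct, including the three conjuncts of each
$\theta_j$.

Suppose that the valuation is $j$-good, where $j\leq K$. Apply
Lemma~\ref{lem:loop} to $\tr{\forall x.\,\top}$, with every $B_d$ the identity.
Since the valuation passes this term, the trace of $L_j$ returns. Now
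Lemma~\ref{lem:formula} applies, and shows that $\exists x.\,\top$ and $\flip_j$
hold in $\mathcal S_j$. The quantifiers of lower levels have their full range in
$\mathcal S_j$, so the equality in $\flip_j$ is true equality. Thus the set of
elements of the trace is nonempty, and is closed under changing one coordinate.
It is therefore all of $S_j$, and the valuation is $(j+1)$-good.

By induction, the valuation is $(K+1)$-good. All quantifiers then have their
full range in $\mathcal S_K$, and $\psi$ holds there by
Lemma~\ref{lem:formula}. \qed
\end{proof}

\subsection{Completeness of the Reduction}

\begin{theorem}[Completeness]\label{thm:complete}
If $\psi$ has a model with universe $S_K$, then some valuation passes $\Phi$.
\end{theorem}

\begin{proof}
Put $\Share=\lambda uh.\,h\,u$. For $j=1,\ldots,K$ in turn, enumerate $S_j$ as
$d_1,\ldots,d_m$, and put
\[
L_j=\lambda Fu.\,F\,\overline{d_1}\,(\cdots(F\,\overline{d_m}\,u)\cdots).
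\]
This is well defined, because the terms $\overline{d_i}$ depend only on
$L_1,\ldots,L_{j-1}$. Since $\overline d$ denotes $d$, the trace of $L_j$ is
$(d_1,\ldots,d_m;u)$. So the valuation is $(K+1)$-good.

Define $R_i$ by applying $\Case_K$ to each of its arguments in turn, so that
$R_i\,\overline{d^1}\cdots\overline{d^r}$ is the truth value of
$R_i(d^1,\ldots,d^r)$ in the model. Then every $R_i$ is total, and
$\theta_1\wedge\cdots\wedge\theta_K\wedge\psi$ holds in $\mathcal S_K$. By
Lemma~\ref{lem:formula}, the valuation passes $\Phi$. \qed
\end{proof}

We can now complete the proof of the main theorem. We use the standard tableau
construction~\cite{Fagin,JonesSelman}. Given a nondeterministic Turing machine
and a word $w$, it produces in polynomial time a first-order sentence $\psi$
with the following property. For every $N>|w|+1$, the sentence has a model of
size $N$ if and only if the machine accepts $w$ in fewer than $N$ steps.

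\begin{proof}[of Theorem~\ref{thm:main}]
The upper bounds are given by Theorem~\ref{thm:upper}.

Fix $k\geq 3$, let $K=k-2$, and take a language in $K$-NEXPTIME. Given a word
$w$, choose $n$ polynomial in $|w|$ so that $\exp_K(n)$ exceeds both $|w|+1$ and
the running time of a machine for the language. Construct $\psi$, and then
$\Phi$. This takes polynomial time. By Theorem~\ref{thm:correct}, the word $w$
is in the language if and only if some valuation passes $\Phi$. For $k=2$, we
start from propositional satisfiability instead.

Under any valuation, $\Phi(t,f)$ normalizes to $t$, to $f$, or to a constant.
Hence the system
\[
\{\Phi(a,b)\doteq a,\ \ \Phi(b,a)\doteq b\}
\]
is solvable if and only if some valuation passes $\Phi$. For the same reason, if
$\vec X$ lists the unknowns, then
\[
\lambda\vec X\,t\,f.\,\Phi(t,f)\;\not\approx\;\lambda\vec X\,t\,f.\,\Phi(f,f)
\]
holds if and only if some valuation passes $\Phi$. These two terms have order at
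most $k+1$, and contain no constants.

Finally, it is \Tower-complete to decide, given a Turing machine and a number
$n\geq 2$ in unary, whether the machine accepts the empty word in fewer than
$\exp_n(n)$ steps~\cite{Schmitz}. With $K=n$, our construction is an
exponential-time reduction from this problem. As \Tower{} is closed under
complement, both problems are \Tower-hard. \qed
\end{proof}

\section{Related Work}
\label{sec:related}

The decidability of the minimal model and of atomic matching is due to
Padovani~\cite{Padovani}. Loader~\cite{Loader98} and
Schmidt-Schau{\ss}~\cite{SchmidtSchauss} proved the related result that unary
PCF is decidable. Theorem~\ref{thm:strategies} is a version of the
correspondence between terms and observably sequential algorithms, developed by
Cartwright, Curien and Felleisen~\cite{CCF} from the work of Berry and
Curien~\cite{BerryCurien}. Laird~\cite{Laird} studied this correspondence for
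the calculus with two ground constants. The proof in the appendix decomposes a
term according to its head variable, a technique that we take from
\cite{Laird,Loader98,SchmidtSchauss}. We claim no novelty for that theorem. Our
contribution on this side is the on-demand algorithm and its tight analysis.

Comon and Jurski~\cite{ComonJurski} and Wierzbicki~\cite{Wierzbicki} studied the
complexity of matching with arbitrary right-hand sides, for unknowns of order at
most $3$. Wierzbicki's NEXPTIME lower bound translates satisfiability problems
by means of Church Booleans. We regard the cases $k\leq 3$ of our lower bound as
close to that work. To our knowledge, the cases $k\geq 4$ are new, and so is
\Tower-hardness for atomic matching and for observational equivalence of normal
forms.

Statman~\cite{Statman79} proved that $\beta$-convertibility is not elementary,
by evaluating formulas of higher-order logic. Mairson~\cite{Mairson} simplified
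the proof by treating quantifiers as iterations over lists, and our translation
of formulas follows that pattern. Nguy\~{\^e}n~\cite{Nguyen} gives an account of
\Tower-completeness, and extends it to safe terms. Terui~\cite{Terui} showed
that evaluating a Boolean term is $j$-EXPTIME-complete at order $2j+2$, and
$j$-EXPSPACE-complete at order $2j+3$. In all of these results, the computation
is carried out by redexes of the input. In our setting, the lists are supplied
by an arbitrary valuation. The new ingredient is Lemma~\ref{lem:loop}, which
makes such a valuation commit to a single sequence that can then be checked.

\section{Conclusion}
\label{sec:concl}

We have shown that atomic matching at order $k\geq 2$ is
$(k-2)$-NEXPTIME-complete, and that observational equivalence of normal forms at
order $k+1$ is complete for the complementary class. Both problems are
\Tower-complete in general. We have not treated unary PCF, or inputs of fixed
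order that contain redexes, and leave their exact complexity for future work.

\section*{Appendix}
\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:context}]
The claim is trivial if $U$ has type $\obj$. Otherwise, we may assume that $U$
and $N$ are normal, so that $U$ is an abstraction. We use induction on the length
of the longest $\beta$-reduction from $N[U]$. If $N$ is a constant, there is
nothing to prove. Otherwise $N$ is $y\,\vec V$, where $y$ is its free variable.
Let $N'$ be the $\beta$-normal form of $U\,\vec V$. Then $N[U]$ reduces to
$N'[U]$ in at least one step. By the induction hypothesis and $U\approx U'$,
\[
N[U]=N'[U]=N'[U']=U\,(\vec V[U'])=U'\,(\vec V[U'])=N[U'].\eqno{\squareforqed}
\]
\end{proof}

To prove Theorem~\ref{thm:strategies}, we attach a type to each cell. By
induction on $A$, for a cell $\alpha$ of $A$, let $\ty(\alpha)$ be the type that
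has one argument of type $\ty(\gamma)$ for each $\gamma\in\Ch(\alpha)$. The type
of the root is $A$. We identify arguments by the choices that index them, and
write them in any convenient order.

Let $\gamma\in\Ch(\alpha)$. Take a variable $y:\ty(\gamma)$, and variables
$\vec r$ for the other choices of $\alpha$. For $\chi\in\Ch(\gamma)$, a term of
type $\ty(\alpha\gamma\chi)$ takes the arguments $\vec r$, together with
arguments $\vec s$ indexed by $\Next(\gamma,\chi)$. Given terms
$Z_\chi:\ty(\alpha\gamma\chi)$ for $\chi\in\Ch(\gamma)$, and a term
$U:\ty(\alpha)$, we define
\begin{align*}
P_{\alpha,\gamma}(\vec Z)&=\lambda y\vec r.\;y\;
  \bigl(\lambda\vec w.\,Z_\chi\;\vec r\;Q_{\gamma,\chi}(y)\bigr)_{\chi\in\Ch(\gamma)},\\
Q_{\alpha,\gamma}(U)&=\bigl(\lambda\vec r\vec s.\;U\;P_{\gamma,\chi}(\vec s)\;
  \vec r\bigr)_{\chi\in\Ch(\gamma)}.
\end{align*}
Here $\vec w$ are dummy variables, and $Q_{\alpha,\gamma}(U)$ is a tuple of terms
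of the types $\ty(\alpha\gamma\chi)$. The definition is by induction on $A$, since
$\gamma$ is a cell of an argument type of $A$. It introduces no constants. We say
that a term has head $\gamma$ if its head is the variable indexed by $\gamma$.
Note that $P_{\alpha,\gamma}(\vec Z)$ has head $\gamma$.

\begin{lemma}\label{lem:PQ}
\begin{enumerate}
\item $Q_{\alpha,\gamma}(P_{\alpha,\gamma}(\vec Z))=\vec Z$.
\item If $U$ is closed and has head $\gamma$, then
$U\approx P_{\alpha,\gamma}(Q_{\alpha,\gamma}(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $A$.

(1) Since $P_{\gamma,\chi}(\vec s)$ has head $\chi$, we have
\[
P_{\alpha,\gamma}(\vec Z)\;P_{\gamma,\chi}(\vec s)\;\vec r
=Z_\chi\;\vec r\;Q_{\gamma,\chi}(P_{\gamma,\chi}(\vec s))
=Z_\chi\;\vec r\;\vec s .
\]

(2) Apply both sides to closed terms $V:\ty(\gamma)$ and $\vec W$. If the head of
$V$ is a constant, both sides give that constant. If $V$ has head $\chi$, the
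right-hand side gives
\[
Q_{\alpha,\gamma}(U)_\chi\;\vec W\;Q_{\gamma,\chi}(V)
=U\;P_{\gamma,\chi}(Q_{\gamma,\chi}(V))\;\vec W .
\]
This equals $U\,V\,\vec W$, by the induction hypothesis and
Lemma~\ref{lem:context}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:strategies}]
We prove the theorem for closed terms of type $\ty(\alpha)$ and strategies at
$\alpha$, for every cell $\alpha$. The definitions and proofs are by induction on
the height of the subtree of cells below $\alpha$.

If the head of $U$ is a constant $c$, put $\sem U=c$. If $U$ has head $\gamma$,
put $\sem U=(\gamma,(\sem{Q_{\alpha,\gamma}(U)_\chi})_\chi)$. Property (2) is
immediate.

For (3), let $\widehat c$ be the constant function with value $c$. For
$\sigma=(\gamma,(\sigma_\delta)_\delta)$, let
$\widehat\sigma=P_{\alpha,\gamma}((\widehat{\sigma_\delta})_\delta)$. Then
$\sem{\widehat\sigma}=\sigma$ by Lemma~\ref{lem:PQ}(1).

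Property (1) is clear if the head of $U$ is a constant. Suppose that $U$ has head
$\gamma$. Let $V$ be the argument indexed by $\gamma$, and let $\vec W$ be the
other arguments. If the head of $V$ is a constant, both sides are that constant.
If $V$ has head $\chi$, then Lemmas~\ref{lem:PQ}(2) and~\ref{lem:context} give
\[
U\,V\,\vec W=U\;P_{\gamma,\chi}(Q_{\gamma,\chi}(V))\;\vec W
=Q_{\alpha,\gamma}(U)_\chi\;\vec W\;Q_{\gamma,\chi}(V).
\]
By the induction hypothesis for $\alpha\gamma\chi$, this equals
\[
\sem{Q_{\alpha,\gamma}(U)_\chi}\bullet
\bigl(\sem{\vec W}\cup\sem{Q_{\gamma,\chi}(V)}\bigr),
\]
which is $\sem U\bullet(\sem V,\sem{\vec W})$ by the definition of $\bullet$. \qed
\end{proof}

\end{document}
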